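\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\nest}{\mathrm{nest}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{The minimum number of $k$-noncrossing graphs\\ on a planar point set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of de Mier, there are equally many $k$-noncrossing and $k$-nonnesting graphs with a given degree sequence. We show that this common number is a universal lower bound. For every $k$ and every degree sequence, each set of points in general position in the plane carries at least that many straight-line graphs with no $k$ pairwise crossing edges. We deduce that, for every $k$, convex position minimizes the number of simple $k$-quasi-planar graphs on $n$ points. We compute the minimum and characterize the point sets that attain it. This extends from $k=2$ to all $k$ the extremal theorems of Garc\'ia, Noy, and Tejel on matchings and of Aichholzer et al.\ on the total number of plane graphs. The bounds also hold for pseudolinear and spherical drawings, but not for all simple drawings. They come from an extremal property of the identity matrix in fillings of Ferrers diagrams and its analogue for graphs.
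\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n$ points in the plane, no three of them collinear. A \emph{graph on $P$} has $P$ as its vertex set and straight segments as its edges. Loops are excluded, and an edge may be repeated unless the graph is said to be simple. A \emph{$k$-crossing} consists of $k$ edges with $2k$ distinct endpoints, any two of which cross. A graph without a $k$-crossing is \emph{$k$-noncrossing}; in geometric graph theory such graphs are called $k$-quasi-planar. Throughout, $k\geq 2$.

If $P$ is in convex position and is labelled $1,\ldots,n$ along its boundary, then a $k$-crossing is a family $\{i_1,j_1\},\ldots,\{i_k,j_k\}$ with $i_1<\cdots<i_k<j_1<\cdots<j_k$. Replacing this condition by $i_1<\cdots<i_k<j_k<\cdots<j_1$ defines \emph{$k$-nestings} and \emph{$k$-nonnesting} graphs. Chen, Deng, Du, Stanley, and Yan~\cite{chen} discovered that the two configurations are avoided by equally many matchings, and by equally many set partitions. De Mier~\cite{demier} proved the same for graphs with any prescribed degrees, a result also implicit in the work of Krattenthaler~\cite{kratt}. The identity for simple graphs of given order and size follows from the work of Jonsson and Welker~\cite{jw}. Both~\cite{demier} and~\cite{kratt} ask for a wider picture containing these identities. Our aim is to show that they are cases of equality in a general inequality, which holds in particular for all point sets.

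For $k=2$ it is known that convex position is extremal. Garc\'ia, Noy, and Tejel~\cite{gnt} proved that it minimizes the number of noncrossing perfect matchings, and Asinowski~\cite{asinowski} found the cases of equality. Aichholzer et al.~\cite{aichholzer} proved that it minimizes the number of all noncrossing simple graphs, as well as several related counts. When $k=2$, a line through an edge can be used to split the problem into two smaller ones. For $k>2$ other edges are allowed to cross that edge, and we know of no earlier sharp bound.

We prove that, for every $k$, convex position minimizes the number of $k$-noncrossing graphs with each degree sequence (Theorem~\ref{thm:degrees}) and the number of $k$-noncrossing simple graphs (Theorem~\ref{thm:simple}). The latter minimum is an explicit integral over the symplectic group, asymptotic to
$$c_k\,(6+4\sqrt2)^{(k-1)n}\,n^{-(k-1)(2k-1)/2}.$$
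It is attained exactly when every $2k$ of the points are the endpoints of a $k$-crossing, and this forces the $k$-crossings to be those of a convex polygon (Theorem~\ref{thm:equality}).

The method is to regard a graph as a monomial. The edges can be weighted so that each $k$-crossing is the heaviest term of a Pfaffian. The $k$-noncrossing graphs then span a ring that does not depend on the point set, and de Mier's theorem says that in convex position they are a basis. For $k=2$, rewriting with a decreasing weight goes back to Kempe; see~\cite{hmsv}. For convex position and arbitrary $k$, the connection with Pfaffians is due to Jonsson and Welker~\cite{jw}, and the corresponding weights were studied by Crespo Ruiz and Santos~\cite{crespo}.

Section~\ref{sec:weights} constructs the weights, for a class of drawings that contains the straight-line ones. Section~\ref{sec:degrees} proves the inequalities for prescribed degrees, together with a version for fillings of Ferrers diagrams. In Section~\ref{sec:simple} we pass to simple graphs and random graphs, and in Section~\ref{sec:proof} we determine the extremal point sets. The last section contains a counterexample for general drawings and some open questions.

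\section{Drawings and weights}\label{sec:weights}

By a \emph{drawing} we mean a simple drawing of the complete graph on $[n]$ in the plane or on the sphere. Thus two edges have at most one common point, which is a common endpoint or a proper crossing. A graph on $[n]$ is \emph{$k$-noncrossing in a drawing $D$} if no $k$ of its edges cross pairwise in $D$. Copies of the same edge do not cross. We identify a point set with its straight-line drawing, and we write $C_n$ for a convex polygon labelled along its boundary.

The \emph{left-right degree sequence} of a graph on $[n]$ records, for each vertex, the number of its edges to smaller vertices and the number to larger ones. We shall use the following result~\cite[Theorem~3.3]{demier}.

\begin{thm}[de Mier]\label{thm:demier}
Among the graphs with any given left-right degree sequence, as many are $k$-noncrossing in $C_n$ as are $k$-nonnesting.
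\end{thm}

Summing over the ways of splitting each degree gives the same statement for ordinary degree sequences.

A \emph{weighting} $w$ assigns a real number to each pair of vertices. The weight of a graph is the sum of the weights of its edges, with multiplicity. We call a matching \emph{heavy} if its weight is strictly larger than that of every other matching covering exactly the same vertices. A drawing is \emph{coherent} if it has a weighting in which, for all $k$, every $k$-crossing is heavy.

For example, in the twisted drawing~\cite{harborth, pst} two edges cross if and only if they are nested. Put $w(\{i,j\})=(j-i)^2$. If $a<b<c<d$, then $ad+bc$ is smaller than both $ac+bd$ and $ab+cd$, so the nested pairing of four vertices is the heaviest of the three. It follows that a matching of maximum weight on any $2k$ vertices is the $k$-nesting. Hence the twisted drawing is coherent.

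Our main examples have the following property. We call a drawing \emph{separable} if, for each edge $e$, the vertices outside $e$ can be divided into two sets $A_e$ and $B_e$, possibly empty, so that
\begin{equation}\label{eq:sep}
\mbox{no edge contained in $A_e\cup e$ crosses an edge contained in $B_e\cup e$.}
\end{equation}
Here an edge is regarded as the set of its two endpoints. This is a combinatorial form of a notion of Aichholzer, Orthaber, and Vogtenhuber~\cite{aov}. A point set is separable: take for $A_e$ and $B_e$ the points on the two sides of the line through $e$. In the same way, using the pseudoline or the great circle through $e$, pseudolinear drawings and drawings by shortest arcs between points in general position on the sphere are separable.

Fix a separable drawing and a choice of the sets $A_e$, $B_e$. Let $\mathcal{S}$ be the family of all sets $A_e\cup\{u\}$, where $e$ is an edge and $u\in e$. Let $T$ be a set of $2k$ vertices. An edge $e\subseteq T$ is \emph{halving} in $T$ if $|A_e\cap T|=k-1$. A perfect matching of $T$ is \emph{taut} if there is no $S\in\mathcal{S}$ for which it has both an edge contained in $S$ and an edge disjoint from $S$.

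\begin{lemma}\label{lem:taut}
\begin{itemize}
\item[(i)] A taut matching of $T$ contains every halving edge of $T$.
\item[(ii)] A $k$-crossing with vertex set $T$ is taut, and its edges are exactly the halving edges of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $M$ be taut and let $e=\{u,v\}$ be halving. The set $S=A_e\cup\{u\}$ contains exactly half of $T$. So $M$ has as many edges inside $S$ as outside $S$, and therefore it has none of either kind. The same holds for $A_e\cup\{v\}$. Thus the partner of $u$ in $M$ lies outside $A_e\cup\{u\}$ and inside $A_e\cup\{v\}$, which means that it is $v$.

(ii) Let $K$ be the $k$-crossing. For any edge $e=\{u,v\}$, the complement of $A_e\cup\{u\}$ is $B_e\cup\{v\}$. By~\eqref{eq:sep}, an edge in the first set cannot cross an edge in the second. Hence $K$ is taut. Now let $e\in K$. Each other edge of $K$ crosses $e$, so by~\eqref{eq:sep} it has one end in $A_e$ and one in $B_e$. Hence $e$ is halving. There are no further halving edges, by (i).
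\end{proof}

\begin{prop}\label{prop:coherent}
Every separable drawing is coherent.
\end{prop}

\begin{proof}
Let $w(f)$ be the number of sets in $\mathcal{S}$ that contain exactly one end of the edge $f$. Let $M$ be a perfect matching of $T$ and let $S\in\mathcal{S}$. At most $\min(|T\cap S|,|T\setminus S|)$ edges of $M$ have exactly one end in $S$. Equality holds if and only if $M$ has no edge inside $S$ or no edge outside $S$. Therefore
$$w(M)\leq\sum_{S\in\mathcal{S}}\min(|T\cap S|,|T\setminus S|),$$
with equality precisely when $M$ is taut. By Lemma~\ref{lem:taut}, a $k$-crossing on $T$ is the only taut matching of $T$. So it is heavy.
\end{proof}

For point sets, the link between pairwise crossing matchings and halving lines is due to Pach and Solymosi~\cite{ps}. Biniaz, Maheshwari, and Smid~\cite{biniaz} proved that such a matching has maximum Euclidean length. The weighting above is a combinatorial substitute for length.

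\section{Graphs and fillings with prescribed degrees}\label{sec:degrees}

We treat graphs and fillings side by side. A \emph{diagram} is a left-justified array of cells whose row lengths weakly decrease from top to bottom. A \emph{filling} assigns a nonnegative integer to each cell, and it \emph{contains} a set of cells if it is positive on all of them. A $k\times k$ \emph{submatrix} is a choice of $k$ rows and $k$ columns such that all $k^2$ of their intersections are cells of the diagram. A \emph{transversal} of the submatrix is a set of $k$ of its cells, one in each row and column. A filling \emph{avoids $I_k$} if it does not contain the main diagonal of any $k\times k$ submatrix. When the cells carry real weights, a transversal is \emph{heavy} if it weighs strictly more than all other transversals of the same submatrix.

Take a variable $x_e$ for each pair $e$ of vertices, and encode a graph $G$ by the monomial $x^G=\prod_{e\in G}x_e$. The Pfaffian of a set $T$ of $2k$ vertices has the form
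$$\mathrm{Pf}_T=\sum_M \pm\, x^M,$$
where $M$ runs over all perfect matchings of $T$. Similarly, with a variable for each cell of a diagram, fillings are monomials, and the determinant of a submatrix is a signed sum of its transversals.

We need two standard monomial theorems. The first is due to Herzog and Trung~\cite[Theorem~5.1]{ht} and rests on~\cite{dcp}. The second is due to Narasimhan~\cite{narasimhan}; see also~\cite[Section~4]{ht}. Both are usually phrased as statements about Gr\"obner bases.

\begin{thm}\label{thm:bases}
\begin{itemize}
\item[(i)] The monomials of the $k$-nonnesting graphs on $[n]$ are a basis of the quotient $R_{n,k}$ of $\mathbb{C}[x_e]$ by the ideal generated by all $\mathrm{Pf}_T$ with $|T|=2k$.
\item[(ii)] For any diagram, the monomials of the fillings that avoid $I_k$ are a basis of the quotient of the polynomial ring on its cells by the determinants of its $k\times k$ submatrices.
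\end{itemize}
\end{thm}

The next theorem says that, among all the families of forbidden configurations that can be selected by weights, nestings and identity matrices are the most restrictive.

\begin{thm}\label{thm:weights}
\begin{itemize}
\item[(i)] Fix any weighting and any degree sequence. Among the graphs with this degree sequence, those containing no heavy matching with $k$ edges are at least as numerous as the $k$-nonnesting ones.
\item[(ii)] Fix a diagram, any weights on its cells, and any row and column sums. Among the fillings with these sums, those containing no heavy transversal of size $k$ are at least as numerous as those avoiding $I_k$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $V$ be the subspace of $R_{n,k}$ spanned by the monomials of the graphs with the given degree sequence. All terms of a Pfaffian have the same degree sequence, so $R_{n,k}$ is graded by degree sequences. By Theorem~\ref{thm:bases}(i), $\dim V$ is therefore the number of $k$-nonnesting graphs with the given degrees.

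Suppose that one of the graphs $G$ spanning $V$ contains a heavy matching $K$ on a set $T$ of $2k$ vertices. Write $x^G=x^Hx^K$. The relation $x^H\,\mathrm{Pf}_T=0$ gives
$$x^G=\sum_{M\neq K}\pm\, x^Hx^M \quad\mbox{in } R_{n,k}.$$
Each graph on the right has the same degrees as $G$ and strictly smaller weight. There are only finitely many graphs with these degrees. By induction on the weight, $V$ is spanned by those that contain no heavy matching with $k$ edges. Their number is thus at least $\dim V$.

(ii) The terms of a determinant all have the same row and column sums. So the same argument applies, with determinants in place of Pfaffians and with Theorem~\ref{thm:bases}(ii).
\end{proof}

We can now prove the first of our main results.

\begin{thm}\label{thm:degrees}
Let $D$ be a coherent drawing on $n$ vertices, for instance any set of $n$ points in general position. For every $k$ and every degree sequence, at least as many graphs with this degree sequence are $k$-noncrossing in $D$ as in $C_n$.
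\end{thm}

\begin{proof}
Choose a weighting in which all $k$-crossings of $D$ are heavy. A graph that contains no heavy matching with $k$ edges is then $k$-noncrossing in $D$. By Theorem~\ref{thm:weights}(i), the number of such graphs with the given degrees is at least the number of $k$-nonnesting ones. By Theorem~\ref{thm:demier}, the latter is the number of those that are $k$-noncrossing in $C_n$.
\end{proof}

Taking all degrees equal to $1$, we see that convex position minimizes the number of $k$-noncrossing perfect matchings. In this language, Theorem~\ref{thm:demier} implies that the twisted drawing is a second minimizer.

Theorem~\ref{thm:degrees} does not depend on how the vertices are labelled. If the points are labelled from left to right, then left and right degrees can be prescribed separately, exactly as in Theorem~\ref{thm:demier}.

\begin{cor}\label{cor:leftright}
Let $P$ be a set of $n$ points in general position with distinct abscissae, labelled in increasing order of abscissa. For every $k$ and every left-right degree sequence, at least as many graphs with this sequence are $k$-noncrossing in $P$ as in $C_n$.
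\end{cor}

\begin{proof}
As in~\cite{demier, kratt}, place the multiplicity of the edge $\{i,j\}$, $i<j$, in column $i$ and row $n-j+1$ of the diagram with row lengths $n-1,\ldots,1$. The row and column sums are the left and right degrees, and avoiding $I_k$ means being $k$-nonnesting.

Crossing segments have overlapping projections on the horizontal axis. So in a $k$-crossing of $P$ all left ends precede all right ends, which says that it is a transversal of a submatrix. With the weights of Proposition~\ref{prop:coherent} this transversal is heavy. Apply Theorem~\ref{thm:weights}(ii) and Theorem~\ref{thm:demier}.
\end{proof}

The square diagram with all row and column sums equal to $1$ gives two further consequences. Let $u_k(m)$ be the number of permutations of $[m]$ with no increasing subsequence of length $k$.

\begin{cor}\label{cor:square}
\begin{itemize}
\item[(i)] Any $m$ red and $m$ blue points in general position have at least $u_k(m)$ red-blue perfect matchings that are $k$-noncrossing. Equality holds when the two colours occupy complementary arcs of a convex polygon.
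\item[(ii)] Fix any real $m\times m$ matrix of weights, and let $\sigma$ be a uniformly random permutation matrix. The largest size of a heavy transversal contained in $\sigma$ is stochastically dominated by the length of the longest increasing subsequence of $\sigma$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), index the rows by the red points and the columns by the blue ones, and use the weights of Proposition~\ref{prop:coherent} in Theorem~\ref{thm:weights}(ii). In the convex example the $k$-crossings are the increasing subsequences of length $k$. For (ii), a subset of a heavy transversal is heavy, since otherwise rearranging the subset would not decrease the total weight. So by Theorem~\ref{thm:weights}(ii) the largest size is less than $k$ with probability at least $u_k(m)/m!$.
\end{proof}

\section{Simple graphs}\label{sec:simple}

The rewriting in Theorem~\ref{thm:weights} creates multiple edges, so it does not apply directly to simple graphs. However, whether a graph is $k$-noncrossing depends only on its underlying simple graph, and this allows us to sum out the multiplicities.

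Let $s_k(D)$ be the number of simple graphs that are $k$-noncrossing in $D$. Let $G(n,p)$ be the random simple graph on $[n]$ in which each edge is present independently with probability $p$.

\begin{thm}\label{thm:simple}
Let $D$ be a coherent drawing on $n$ vertices, for instance any set of $n$ points in general position. For every $k$ and every $0<p<1$,
\begin{equation}\label{eq:prob}
\Prob\bigl(G(n,p)\mbox{ is $k$-noncrossing in }D\bigr)\geq
\Prob\bigl(G(n,p)\mbox{ is $k$-noncrossing in }C_n\bigr).
\end{equation}
In particular,
$$s_k(D)\geq s_k(C_n)=\int_{USp(2k-2)}\det\bigl(I-g/\sqrt2\bigr)^{-n}\,dg,$$
where $dg$ is the Haar probability measure of the compact symplectic group. For fixed $k$ there is a constant $c_k>0$ such that
$$s_k(C_n)\sim c_k\,(6+4\sqrt2)^{(k-1)n}\,n^{-(k-1)(2k-1)/2}.$$
\end{thm}

\begin{proof}
Write $|G|$ for the number of edges of $G$, with multiplicity. Let $H_D(p)=\sum_G p^{|G|}$, the sum being over all graphs that are $k$-noncrossing in $D$. Group these graphs by their underlying simple graph $F$. Each edge of $F$ contributes a factor $p+p^2+\cdots$, so
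\begin{equation}\label{eq:H}
H_D(p)=\sum_F\Bigl(\frac{p}{1-p}\Bigr)^{|F|},
\end{equation}
where $F$ runs over the simple graphs that are $k$-noncrossing in $D$. Hence the left side of~\eqref{eq:prob} equals $(1-p)^{\binom n2}H_D(p)$, and $s_k(D)=H_D(1/2)$. By Theorem~\ref{thm:degrees}, each coefficient of the power series $H_D$ is at least the corresponding coefficient of $H_{C_n}$. This proves both inequalities.

The evaluation for $C_n$ is classical invariant theory. By Theorems~\ref{thm:demier} and~\ref{thm:bases}(i), $H_{C_n}$ is the Hilbert series of $R_{n,k}$. The fundamental theorems for the symplectic group~\cite{dcp} identify $R_{n,k}$ with the ring of $Sp(2k-2)$-invariant polynomials in $n$ vectors of $\mathbb{C}^{2k-2}$, the variables $x_e$ being the symplectic products. These products have degree two, so Molien's formula gives
$$H_{C_n}(p)=\int_{USp(2k-2)}\det\bigl(I-\sqrt p\,g\bigr)^{-n}\,dg.$$
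If $g$ has eigenvalues $e^{\pm i\theta_1},\ldots,e^{\pm i\theta_{k-1}}$, the determinant is $\prod_j(1-2\sqrt p\cos\theta_j+p)$. It has a unique minimum, at $g=I$, and this minimum is nondegenerate. The group has dimension $(k-1)(2k-1)$, and $(1-1/\sqrt2)^{-2}=6+4\sqrt2$. Laplace's method now gives the asymptotic formula.
\end{proof}

For $k=2$ the estimate is that of Flajolet and Noy~\cite{fn}. Letting $p$ tend to $1$ gives a counterpart to the Tur\'an-type theorem of Capoyleas and Pach~\cite{cp}. That theorem states that, for $n\geq 2k-1$, the maximum size of a simple graph that is $k$-noncrossing in $C_n$ is $(k-1)(2n-2k+1)$.

\begin{cor}\label{cor:turan}
Every coherent drawing on $n\geq 2k-1$ vertices has a $k$-noncrossing simple graph with $(k-1)(2n-2k+1)$ edges.
\end{cor}

\begin{proof}
By~\eqref{eq:H}, the maximum size of such a graph is the order of the pole of $H_D$ at $1$. Since $H_D\geq H_{C_n}$ on $(0,1)$, this order is at least that for $C_n$.
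\end{proof}

Inequality~\eqref{eq:prob} holds for all $k$ and $n$, so it is also informative when $k$ is proportional to $n$.

\begin{cor}\label{cor:random}
Fix $0<p<1$ and $\varepsilon>0$, and let $D_n$ be a coherent drawing on $n$ vertices for each $n$. With probability tending to $1$, every family of edges of $G(n,p)$ that cross pairwise in $D_n$ has size at most
$$\Bigl(\frac{\sqrt p}{1+\sqrt p}+\varepsilon\Bigr)n.$$
The constant $\sqrt p/(1+\sqrt p)$ is best possible.
\end{cor}

\begin{proof}
Let $\nest(G)$ be the size of a largest nesting of $G$. By~\eqref{eq:H} and Theorem~\ref{thm:demier}, the right side of~\eqref{eq:prob} is $\Prob(\nest(G(n,p))<k)$. So it suffices to show that $\nest(G(n,p))/n$ tends to $\sqrt p/(1+\sqrt p)$ in probability.

Mark the cells of an $\lfloor xn\rfloor\times\lfloor yn\rfloor$ rectangle independently with probability $p$. Sepp\"al\"ainen~\cite{sepp} proved that the length of a longest strictly increasing chain of marked cells, divided by $n$, converges to
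$$\Psi(x,y)=\frac{2\sqrt{pxy}-p(x+y)}{1-p}\quad\mbox{if } p\leq x/y\leq 1/p,$$
and to $\Psi(x,y)=\min(x,y)$ otherwise. The function $\Psi$ is continuous. Its maximum on the segment $x+y=1$ is $\Psi(1/2,1/2)=\sqrt p/(1+\sqrt p)$.

A nesting is a strict chain in the rectangle of edges between $[t]$ and $[n]\setminus[t]$, for some $t$. Taking $t=\lfloor n/2\rfloor$ gives the lower bound. For the upper bound, divide the range of $t$ into a bounded number of intervals of length at most $\delta n$. The rectangles belonging to one interval lie in a single rectangle whose sides add up to at most $(1+\delta)n$. Mark independently those of its cells that are not edges, apply the limit theorem, and let $\delta$ tend to $0$.
\end{proof}

It remains to decide which point sets attain the minimum. The answer is the following theorem, proved in the next section.

\begin{thm}\label{thm:equality}
Fix $k$, and let $P$ be a set of $n$ points in general position. The following are equivalent.
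\begin{itemize}
\item[(i)] $s_k(P)=s_k(C_n)$.
\item[(ii)] Every $2k$ points of $P$ are the endpoints of a $k$-crossing.
\item[(iii)] The points can be labelled so that $P$ and $C_n$ have the same $k$-crossings.
\end{itemize}
\end{thm}

For $k=2$, condition (ii) says that $P$ is in convex position. For $k\geq3$ there are other examples. Start with a convex polygon, and move one vertex just inside the chord joining its two neighbours. This only destroys the crossings on that chord. Since all edges that crossed the chord had a common endpoint, the chord belonged to no $3$-crossing, and (iii) still holds.

\section{Proof of Theorem~\ref{thm:equality}}\label{sec:proof}

All three statements are true when $n<2k$, so assume $n\geq 2k$. Clearly (iii) implies (i).

To see that (i) implies (ii), suppose that a set $T$ of $2k$ points carries no $k$-crossing. Take a weighting in which all $k$-crossings are heavy. This is a finite system of strict inequalities, so after a small perturbation we may assume that distinct matchings have distinct weights. Then $T$ has a heavy perfect matching $M$. As $M$ has only $k$ edges and is not a $k$-crossing, it is $k$-noncrossing. But $M$ is not among the graphs counted in Theorem~\ref{thm:weights}(i). So the inequality of Theorem~\ref{thm:degrees} is strict for the degree sequence of $M$, and hence $H_P(1/2)>H_{C_n}(1/2)$.

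From now on we assume (ii), and we prove (iii). We put a cyclic order on each set of $2k$ points, and then show that these orders fit together.

A small perturbation does not change the crossings, so we may assume that no two lines spanned by $P$ are parallel. For an angle $\theta$, rank the points by their projections in the direction $\theta$. As $\theta$ increases, the ranking changes by one adjacent transposition at a time. Each pair of points is exchanged once in every half-turn, and the ranking at $\theta+\pi$ is the reverse of the ranking at $\theta$.

Let $T$ be a set of $2k$ points. We say that $q\in T$ \emph{rises in $T$} at the angle $\theta$ if its rank within $T$ changes there from $k$ to $k+1$.

\begin{lemma}\label{lem:even}
During a full turn, each $q\in T$ rises in $T$ at exactly one angle $\theta_T(q)$, and these $2k$ angles are distinct. In the cyclic order that they define on $T$, the $k$-crossing on $T$ joins each point to the one $k$ places further on.
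\end{lemma}

\begin{proof}
The points of ranks $k$ and $k+1$ are exchanged precisely when $\theta$ is perpendicular to a halving edge of $T$. Each halving edge accounts for two opposite angles. One of its endpoints rises at the first angle and the other at the second. By (ii) and Lemma~\ref{lem:taut}, the halving edges form the $k$-crossing on $T$, which is a perfect matching. So each point rises once, and its partner rises at the opposite angle. The angles are distinct and occur in opposite pairs, so opposite angles are $k$ places apart.
\end{proof}

Now let $S$ be a set of $2k+1$ points. A \emph{median arc} of $q\in S$ is a maximal open arc of angles on which $q$ has rank $k+1$ within $S$.

\begin{lemma}\label{lem:odd}
Each $q\in S$ has exactly two median arcs. One of them, $J(q)$, is entered from rank $k$ and left towards rank $k+2$.
\end{lemma}

\begin{proof}
Let $r(\theta)$ be the rank of $q$ within $S$. It changes in steps of $1$, and $r(\theta+\pi)=2k+2-r(\theta)$. Hence median arcs exist and come in opposite pairs.

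Suppose that there are at least four. Choose $\alpha$ in one median arc, $\beta$ in the next, and $\gamma$ between the two arcs, none of them an angle at which an exchange occurs. Then $\alpha<\gamma<\beta<\alpha+\pi$, and $\beta$ and $\alpha+\pi$ lie in different median arcs. After adding $\pi$ to all three angles if necessary, we have $r(\gamma)\geq k+2$.

Let $L(\theta)$ be the set of points of $S$ ranked below $q$. Some point of $S$ is exchanged with $q$ between $\beta$ and $\alpha+\pi$. That point is not exchanged with $q$ between $\alpha$ and $\beta$. So $L(\alpha)$ and $L(\beta)$ are not complementary in $S\setminus\{q\}$. They are $k$-subsets of a set of size $2k$, and therefore they have a common element $z$.

Put $T=S\setminus\{z\}$. Within $T$, the rank of $q$ is $k$ at $\alpha$ and at $\beta$. It is at least $k+1$ at $\gamma$, and it is $k+1$ at $\alpha+\pi$. Thus $q$ rises in $T$ between $\alpha$ and $\gamma$, and again between $\beta$ and $\alpha+\pi$. This contradicts Lemma~\ref{lem:even}.

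So there are two median arcs. The two gaps between them are opposite, which gives $r\leq k$ on one gap and $r\geq k+2$ on the other. The second assertion follows.
\end{proof}

\begin{lemma}\label{lem:agree}
The cyclic orders of Lemma~\ref{lem:even} on the $2k$-subsets of $S$ are all restrictions of one cyclic order on $S$.
\end{lemma}

\begin{proof}
The arcs $J(q)$, for $q\in S$, are pairwise disjoint, so they define a cyclic order on $S$. Let $T\subset S$ have $2k$ elements, and let $q\in T$. Just before $J(q)$, the rank of $q$ within $T$ is at most $k$. Just after $J(q)$, it is at least $k+1$. Hence $\theta_T(q)$ lies in the closure of $J(q)$. Since the angles $\theta_T(q)$ are distinct, they occur in the same cyclic order as the arcs.
\end{proof}

We can now finish the proof. Given three points of $P$, choose a set of $2k$ points containing them, and orient the triple by the cyclic order on this set. Any two such sets are connected by a sequence of replacements of one point that keep the triple. By Lemma~\ref{lem:agree}, a replacement does not change the orientation. So every triple has a well-defined orientation.

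The axioms of a cyclic order involve at most four points at a time, and any four points lie in a set of $2k$ points. Hence these orientations form a cyclic order on $P$. Label the points $1,\ldots,n$ along it. By Lemma~\ref{lem:even}, the $k$-crossing on any $2k$ points joins each of them to the one $k$ places further on among these $2k$ points. This is also the $k$-crossing of $C_n$ on the same labels, and (iii) follows. \qed

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:degrees} and~\ref{thm:simple} do not extend to all simple drawings. Consider the surface of a triangular prism with top face $u_0u_1u_2$, bottom face $v_0v_1v_2$, and vertical edges $u_iv_i$, with indices modulo $3$. Keep the nine edges of the prism. Draw the edge $a_i=v_iu_{i+1}$ from $v_i$ across a lateral face to the midpoint of $u_{i-1}u_i$, and then along a median of the top face. Let $b_i=u_iv_{i+1}$ be its mirror image under the exchange of top and bottom.

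This is a simple drawing of the complete graph on six vertices. The $a_i$ cross pairwise, and so do the $b_i$. In addition, $a_i$ crosses $b_i$ and $u_{i-1}u_i$, and $b_i$ crosses $v_{i-1}v_i$. There are no other crossings. (Drawings like this one, with the largest possible number of crossings, were studied in~\cite{harborth}.) Two different $3$-crossings have the same vertex set, so the drawing is not coherent. A direct count gives the following table.
\begin{center}
\begin{tabular}{lcc}
 & prism drawing & $C_6$\\ \hline
$2$-noncrossing perfect matchings & $4$ & $5$\\
$3$-noncrossing perfect matchings & $13$ & $14$\\
$2$-noncrossing simple graphs & $2^3(2^6+6\cdot2^5+6\cdot2^4)=2816$ & $2^6\cdot45=2880$
\end{tabular}
\end{center}
We do not know whether every drawing without a copy of this one is coherent, or even whether every $x$-monotone drawing is.

The weights cannot be dropped from Theorem~\ref{thm:weights}(ii) either, by forbidding an arbitrary transversal in each submatrix. There are $512$ permutations of length six that avoid the pattern $1342$, and $513$ that avoid $1234$; see~\cite{bona}.

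Several natural statements remain unproved. Theorem~\ref{thm:simple} compares the generating polynomials of simple graphs by size at every positive argument, but not coefficient by coefficient. So we have not shown that convex position minimizes the number of $k$-noncrossing simple graphs of each given size. Theorem~\ref{thm:equality} concerns all simple graphs, and for perfect matchings alone there is an additional extremal set already when $k=2$~\cite{asinowski}. It would also be interesting to find all weightings that give equality in Theorem~\ref{thm:weights}, as each of them yields an identity like the one between crossings and nestings.

Finally, our inequalities come from dimension counts. De Mier~\cite{demier} asked for a bijection, described directly on graphs, between $k$-nonnesting and $k$-noncrossing graphs. We do not give one, but Theorem~\ref{thm:degrees} suggests a more general problem: to construct, for an arbitrary point set, an explicit degree-preserving injection from $k$-nonnesting graphs to $k$-noncrossing ones.

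\end{document}
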